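\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\f}{\mathbf{f}}
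\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[The stochastic Ericksen--Leslie system by slicing]
{Global weak solutions to the planar stochastic Ericksen--Leslie system:
a proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic Ericksen--Leslie system, Ginzburg--Landau approximation,
martingale solution, concentration-cancellation}

\begin{abstract}
Du and Wang proved that Ginzburg--Landau approximations of the simplified
stochastic Ericksen--Leslie system on a bounded planar domain subconverge to a
global weak martingale solution. We give a short, elementary proof. The
Ericksen stress is integrated along lines parallel to the axes. On most lines
the directors converge uniformly, and a truncation shows that the stress
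converges. The remaining lines are negligible, because the divergence theorem
bounds the force across a line. No small-energy regularity, concentration set
or defect measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^2$ be a bounded smooth domain. This note concerns the
simplified Ericksen--Leslie system with random forcing,
\begin{equation}\label{SEL}
\left\{
\begin{aligned}
&d\bu+(\bu\cdot\nabla\bu+\nabla P-\mu\Delta\bu)\,dt
 =-\lambda\nabla\cdot(\nabla\bd\odot\nabla\bd)\,dt+S(\bu)\,dW_1,\\
&\nabla\cdot\bu=0,\\
&d\bd+\bu\cdot\nabla\bd\,dt
 =\gamma(\Delta\bd+|\nabla\bd|^2\bd)\,dt+(\bd\times\h)\circ dW_2 .
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $\bu\in\R^2$, the pressure $P$ and the director
$\bd\in\Sp^2$, and $(\nabla\bd\odot\nabla\bd)_{ij}=\pa_i\bd\cdot\pa_j\bd$. The
constants $\mu,\lambda,\gamma$ are positive, and the noise intensities have
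been absorbed into $S$ and $\h$. We prescribe
\begin{equation}\label{IC}
(\bu,\bd)|_{t=0}=(\bu_0,\bd_0),
\end{equation}
and, on $\pa D$,
\begin{equation}\label{BC}
\bu=0\quad\text{and either}\quad
\text{(N)}\ \ \pa_{\mathbf n}\bd=0\quad\text{or}\quad
\text{(D)}\ \ \bd=\bd_0 .
\end{equation}
With $F_\ve(\bd)=\frac1{4\ve^2}(1-|\bd|^2)^2$ and
$\f_\ve(\bd)=\ve^{-2}(|\bd|^2-1)\bd$, the Ginzburg--Landau approximation of
\eqref{SEL} is the following system for an $\R^3$-valued director:
\begin{equation}\label{GL}
\left\{
\begin{aligned}
&d\bu^\ve+(\bu^\ve\cdot\nabla\bu^\ve+\nabla P^\ve-\mu\Delta\bu^\ve)\,dt\\
&\qquad=-\lambda\nabla\cdot(\nabla\bd^\ve\odot\nabla\bd^\ve)\,dt
 +S(\bu^\ve)\,dW_1,\\
&\nabla\cdot\bu^\ve=0,\\
&d\bd^\ve+\bu^\ve\cdot\nabla\bd^\ve\,dt
 =\gamma(\Delta\bd^\ve-\f_\ve(\bd^\ve))\,dt+(\bd^\ve\times\h)\circ dW_2 .
\end{aligned}
\right.
\end{equation}
It is supplemented by \eqref{IC} and \eqref{BC} with data
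$(\bu_0^\ve,\bd_0^\ve)$.

Without noise, \eqref{GL} was solved by Lin--Liu \cite{LL}, and global weak
solutions of \eqref{SEL} were constructed by Lin--Lin--Wang \cite{LLW} and Hong
\cite{Hong}. The obstacle to letting $\ve\to0$ for all time is that
$\nabla\bd^\ve\odot\nabla\bd^\ve$ is only bounded in $L^1$. Kortum \cite{K}
overcame it on the torus. He proved a small-energy compactness theorem, deduced
that at a fixed time the energy concentrates at finitely many points, and
applied the concentration-cancellation method of DiPerna--Majda \cite{DM}.
Du--Huang--Wang \cite{DHW} treated bounded domains, replacing the last step by
a Pohozaev argument for the defect measures. The recent work of
Du--Lee--Simonett \cite{DLS} on nematic electrolytes follows the same scheme.

With noise, \eqref{GL} was studied for fixed $\ve$ by
Brze\'zniak--Hausenblas--Raza\-fi\-man\-dimby \cite{BHR}. For \eqref{SEL},
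de Bouard--Hocquet--Prohl \cite{BHP} obtained solutions of Struwe type, and
Brze\'zniak--Deugou\'e--Razafimandimby \cite{BDR} obtained local strong
solutions. Du--Wang \cite{DW} proved that solutions of \eqref{GL} subconverge
to a global weak martingale solution of \eqref{SEL}, by running the argument of
\cite{DHW} at almost every time and sample point.

Our purpose is to prove the theorem of \cite{DW} without that scheme. Set
\begin{gather*}
e_\ve(\bd)=\tfrac12|\nabla\bd|^2+F_\ve(\bd),\qquad
\tau^\ve=\Delta\bd^\ve-\f_\ve(\bd^\ve),\\
\sigma_\ve(\bd)=\nabla\bd\odot\nabla\bd-e_\ve(\bd)\,\mathbb I_2,\qquad
\sigma(\bd)=\nabla\bd\odot\nabla\bd-\tfrac12|\nabla\bd|^2\,\mathbb I_2 .
\end{gather*}
For $\bd^\ve\in H^2(D)$ the product rule gives
\begin{equation}\label{div}
\sum_k\pa_k\,\sigma_\ve(\bd^\ve)_{ik}=\tau^\ve\cdot\pa_i\bd^\ve .
\end{equation}
The proof rests on three observations. First, $\Delta\bd^\ve$ is locally
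bounded in $L^1$, so the stress is close to $\sigma(\bd)$ in $L^1$ on the set
where $\bd^\ve$ is close to its limit $\bd$. Second, in two dimensions this set
contains most lines parallel to an axis. Third, by \eqref{div} the flux of the
stress across a line is bounded, so the other lines contribute little. All
three estimates can be integrated over time and the probability space. This
yields Proposition \ref{stress}, whose one-page proof replaces the small-energy
theorem, the concentration set and the Pohozaev argument. It also avoids
subsequences that depend on the time or the sample point.

The ingredients are classical, and only their combination is offered as new.
The $L^1$ bound on the penalty term and the cross product used in the director
equation come from the harmonic map flow \cite{C,CS}. The truncation is that of
Boccardo--Murat \cite{BM}; see also \cite{E}. Discarding a thin family of
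parallel lines is an idea of \cite{DM}. The energy estimate and the maximum
principle are those of \cite{BHR,DW}, the stochastic compactness method is that
of \cite{B,FG}, and our treatment of the stochastic integrals is a variant of
\cite[Lemma 2.1]{DGT}. All of these steps are proved below. Apart from textbook
facts, we quote only an abstract local existence theorem \cite{AV}, which is
applied to \eqref{GL} for fixed $\ve$.

We write $\ip\cdot\cdot$ for the integral over $D$ of a scalar product, and
$\|\cdot\|$ for the norm of $L^2(D)$. Let $\cV$ be the space of divergence-free
fields in $C_c^\infty(D;\R^2)$, and let $\bH$ and $\bJ$ be its closures in
$L^2$ and $H^1_0$. Put
\[
Y=H^1(D;\R^3)\ \text{ in case (N)},\qquad Y=H^1_0(D;\R^3)\ \text{ in case (D)}.
\]
For $\bd\in H^1(D;\Sp^2)$ and $\tau\in L^2(D;\R^3)$, the statement
$\tau=\Delta\bd+|\nabla\bd|^2\bd$ means that
\begin{equation}\label{tension}
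\ip\tau\psi=-\ip{\nabla\bd}{\nabla\psi}+\ip{|\nabla\bd|^2\bd}{\psi}
\qquad\text{for all }\psi\in Y\cap L^\infty .
\end{equation}
In case (N) this includes the boundary condition.

The noise $W_1$ is a cylindrical Wiener process on a separable Hilbert space
$K_1$, and $W_2$ is an independent real Brownian motion. Thus
$W=(W_1,W_2)=\sum_iB_ie_i$ is cylindrical on $K=K_1\oplus\R$, where $(e_i)$ is
an orthonormal basis and the $B_i$ are independent Brownian motions. We
identify $W$ with the $\R^{\mathbb N}$-valued process $(B_i)$. Hilbert--Schmidt
operators are denoted by $\cL_2$, and
\[
G(\bu,\bd)(k,r)=\big(S(\bu)k,\ r\,\bd\times\h\big),\qquad (k,r)\in K.
\]

\begin{definition}\label{def}
A \emph{weak martingale solution} of \eqref{SEL}--\eqref{BC} consists of a
complete filtered probability space, Wiener processes $W_1,W_2$ as above for
its filtration, and a progressively measurable process
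$(\bu(t),\bd(t))_{t\ge0}$ in $\bH\times H^1(D;\Sp^2)$, with the following
properties.
\begin{enumerate}
\item Almost surely, for a.e.\ $t$, we have $\bu\in\bJ$ and
$\tau=\Delta\bd+|\nabla\bd|^2\bd\in L^2(D)$, and in case (D) also
$\bd-\bd_0\in H^1_0$.
\item For every $T<\infty$,
\[
\E\Big[\sup_{t\le T}\big(\|\bu\|^2+\|\nabla\bd\|^2\big)
+\int_0^T\big(\|\nabla\bu\|^2+\|\tau\|^2\big)dt\Big]<\infty .
\]
\item Almost surely, for all $t\geq0$, $\varphi\in\cV$ and
$\psi\in C^\infty(\overline D;\R^3)$,
\begin{align}
\ip{\bu(t)-\bu_0}{\varphi}
&=\int_0^t\ip{\bu\otimes\bu+\lambda\sigma(\bd)-\mu\nabla\bu}{\nabla\varphi}\,ds
\label{weaku}\\
&\quad+\Big\langle\int_0^tS(\bu)\,dW_1,\varphi\Big\rangle,\notag\\
\ip{\bd(t)-\bd_0}{\psi}
&=\int_0^t\Big(\ip{\bd}{\bu\cdot\nabla\psi}
 +\ip{\gamma\tau+\tfrac12(\bd\times\h)\times\h}{\psi}\Big)ds\label{weakd}\\
&\quad+\Big\langle\int_0^t\bd\times\h\,dW_2,\psi\Big\rangle .\notag
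\end{align}
\end{enumerate}
For \eqref{GL} one drops the constraint $|\bd|=1$ and replaces the data,
$\sigma$ and $|\nabla\bd|^2\bd$ by $(\bu_0^\ve,\bd_0^\ve)$, $\sigma_\ve$ and
$-\f_\ve(\bd)$.
\end{definition}

This is the notion of solution in \cite{DW}, with the Stratonovich integral in
It\^o form and with the test functions and boundary conditions made explicit.

\begin{assumption}\label{ass}
The map $S:\bH\to\cL_2(K_1,\bJ)$ is Lipschitz, and $\h\in H^2(\R^2;\R^3)$. The
data $(\bu_0^\ve,\bd_0^\ve)\in\bJ\times H^2(D;\Sp^2)$ converge in
$\bH\times H^1$ to $(\bu_0,\bd_0)\in\bH\times H^1(D;\Sp^2)$. In case (D),
$\bd_0^\ve\times\h=0$ on $\pa D$.
\end{assumption}

The last condition is not written in \cite{DW}, but it costs no generality. If
it fails, \eqref{GL} has no weak martingale solution in case (D); see Remark
\ref{necessary}.

\begin{theorem}[Du--Wang \cite{DW}]\label{main}
Let Assumption \ref{ass} hold, in case {\rm(N)} or {\rm(D)}. Every sequence
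$\ve\to0$ has a subsequence for which the following is true. There is a
complete probability space $(\Omega',\F',\bP')$ carrying weak martingale
solutions
$(\overline\bu^\ve,\overline\bd^\ve,\overline W_1^\ve,\overline W_2^\ve)$ of
\eqref{GL} and a weak martingale solution $(\bu,\bd,W_1',W_2')$ of
\eqref{SEL}--\eqref{BC}, each with its own filtration, such that for every
$T<\infty$
\[
\overline\bu^\ve\rightharpoonup\bu\quad\text{and}\quad
\overline\bd^\ve\rightharpoonup\bd\qquad
\text{in }L^2\big(\Omega';L^2(0,T;H^1(D))\big).
\]
\end{theorem}

\begin{remark}
In case (N) the proof uses only that the data lie in $\bH\times H^1(D;\Sp^2)$,
so one may take $(\bu_0^\ve,\bd_0^\ve)=(\bu_0,\bd_0)$. Also, \eqref{weaku}
extends to every divergence-free $\varphi\in C^\infty(\overline D;\R^2)$ that
vanishes on $\pa D$. Indeed, cutting off the stream function near $\pa D$
approximates $\varphi$ by elements of $\cV$ whose gradients converge boundedly
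and pointwise.
\end{remark}

Section \ref{sec2} contains the energy estimate and tightness. Section
\ref{sec3} passes to the limit, first in the stress, then in the tension field,
and finally in the martingale terms. Appendix \ref{app} deals with the local
solvability of \eqref{GL}.

\section{Uniform estimates for the approximate solutions}\label{sec2}

From now on $\ve$ runs through a sequence tending to zero. Constants $C$ may
depend on $T$ and on the data, but not on $\ve$. Fix a filtered probability
space satisfying the usual conditions and carrying $W$. Put
\[
\begin{array}{lll}
\bb=0,& Y_2=\{\bz\in H^2(D;\R^3):\pa_{\mathbf n}\bz=0\}&\text{in case (N)},\\[2pt]
\bb=\bd_0^\ve,& Y_2=H^2\cap H^1_0(D;\R^3)&\text{in case (D)},
\end{array}
\]
and let $\cE^\ve=\frac12\|\bu^\ve\|^2+\lambda\int_De_\ve(\bd^\ve)\,dx$.

\begin{lemma}\label{energy}
System \eqref{GL} has a global solution with
\begin{equation}\label{class}
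(\bu^\ve,\bd^\ve-\bb)\in C(\R_+;\bH\times Y)\cap L^2_\loc(\R_+;\bJ\times Y_2)
\quad\text{a.s.}
\end{equation}
It satisfies $|\bd^\ve|\le1$,
\begin{equation}\label{rho}
\pa_t|\bd^\ve|^2+\bu^\ve\cdot\nabla|\bd^\ve|^2=2\gamma\,\bd^\ve\cdot\tau^\ve,
\end{equation}
and, for all $T<\infty$ and $2\le p<\infty$,
\begin{equation}\label{moments}
\E\Big[\sup_{t\le T}\cE^\ve
+\int_0^T\big(\|\nabla\bu^\ve\|^2+\|\tau^\ve\|^2\big)dt\Big]^p\le C_p .
\end{equation}
\end{lemma}

\begin{proof}
We omit the superscript $\ve$. By Appendix \ref{app}, there is a solution of
class \eqref{class} on a maximal interval $[0,T_*)$, and its norm in that class
is infinite almost surely on $\{T_*<\infty\}$. We work on $[0,T_*)$. By
Ladyzhenskaya's inequality, $\bu\cdot\nabla\bd$ is locally square integrable in
time with values in $L^2(D)$, so the director equation holds in $L^2(D)$.

Apply It\^o's formula to $\int_D\phi|\bd|^2dx$ with $\phi\in L^\infty(D)$. The
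noise drops out, because $\bd\cdot(\bd\times\h)=0$ and
$\bd\cdot((\bd\times\h)\times\h)=-|\bd\times\h|^2$. This gives \eqref{rho}. In
particular $\rho=|\bd|^2$ is locally absolutely continuous in time with values
in $L^2(D)$. Multiply \eqref{rho} by $r=(\rho-1)_+$. Since
$r\,\pa_{\mathbf n}\bd=0$ on $\pa D$ in both cases,
\[
\frac12\frac d{dt}\|r\|^2
=-2\gamma\int_D\Big(r|\nabla\bd|^2+\tfrac12|\nabla r|^2+\ve^{-2}\rho r^2\Big)dx
\le0 .
\]
As $r(0)=0$, we get $|\bd|\le1$.

By \eqref{rho} again,
$\frac d{dt}\int_DF_\ve(\bd)\,dx=\ip{\f_\ve(\bd)}{\gamma\tau-\bu\cdot\nabla\bd}$.
We add to this the It\^o formulas for $\frac12\|\nabla\bd\|^2$ and
$\frac12\|\bu\|^2$ in the triples $Y_2\subset Y\subset L^2$ and
$\bJ\subset\bH\subset\bJ^*$ (see \cite[Theorem 4.2.5]{LR}). Here $\bd\times\h$
and $(\bd\times\h)\times\h$ belong to $Y$, and in case (D) we write
$\|\nabla\bd\|^2=\|\nabla(\bd-\bb)\|^2-2\ip{\Delta\bb}{\bd-\bb}+\|\nabla\bb\|^2$.
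The coupling terms cancel, since
$\ip{\nabla\bd\odot\nabla\bd}{\nabla\bu}=-\ip{\tau}{\bu\cdot\nabla\bd}$ by
\eqref{div}. The result is
\[
d\cE+\big(\mu\|\nabla\bu\|^2+\lambda\gamma\|\tau\|^2\big)dt=R\,dt+dM,
\]
where
\begin{align*}
R&=\tfrac12\|S(\bu)\|_{\cL_2(K_1,\bH)}^2+\tfrac\lambda2\|\nabla(\bd\times\h)\|^2
 +\tfrac\lambda2\ip{\nabla\bd}{\nabla((\bd\times\h)\times\h)},\\
dM&=\ip{\bu}{S(\bu)\,dW_1}+\lambda\ip{\nabla\bd}{\nabla(\bd\times\h)}\,dW_2 .
\end{align*}
Because $|\bd|\le1$ and $\h\in H^1\cap L^\infty$, we have $|R|\le C(1+\cE)$ and
$d[M]\le C(1+\cE)^2dt$. Moreover $\cE(0)\le C$, because $|\bd_0^\ve|=1$. Let
\[
Z(t)=1+\sup_{s\le t}\cE+\int_0^t\big(\|\nabla\bu\|^2+\|\tau\|^2\big)ds,
\]
and choose stopping times $T_n\uparrow T_*$ up to which $Z$ is bounded. The
Burkholder--Davis--Gundy and H\"older inequalities give
\[
\E Z(t\wedge T_n)^p\le C_p+C_p\int_0^t\E Z(s\wedge T_n)^p\,ds,\qquad t\le T .
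\]
Gronwall's lemma and monotone convergence yield \eqref{moments} on
$[0,T\wedge T_*)$. Finally $|\Delta\bd|\le|\tau|+\ve^{-2}$, so by elliptic
regularity the norm in \eqref{class} is almost surely finite on this interval.
Hence $T_*=\infty$.
\end{proof}

Let $U$ be the dual of the closure of $\cV$ in $H^3$. The embedding
$\bH\times H^1\subset U\times H^{-1}$ is compact.

\begin{lemma}\label{tight}
The laws of $(\bu^\ve,\bd^\ve,W)$ are tight on the Polish space
\[
\mathcal X=C(\R_+;U\times H^{-1}\times\R^{\mathbb N}).
\]
\end{lemma}

\begin{proof}
Let $X^\ve=(\bu^\ve,\bd^\ve)$ and $s<t\le T$. Since
$H^3\subset W^{1,\infty}$ and $|\bd^\ve|\le1$, the equations give
\[
\|X^\ve(t)-X^\ve(s)\|_{U\times H^{-1}}
\le C\int_s^t(1+\cE^\ve+\|\tau^\ve\|)\,dr+C\Big\|\int_s^tG(X^\ve)\,dW\Big\| .
\]
By \eqref{moments} and the Cauchy--Schwarz and Burkholder--Davis--Gundy
inequalities, the fourth moment of the right side is at most $C|t-s|^2$.
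Kolmogorov's criterion shows that $X^\ve$ is bounded in probability in
$C^{1/5}([0,T];U\times H^{-1})$. It is also bounded in probability in
$C([0,T];\bH\times H^1)$. Since $T$ is arbitrary and the law of $W$ is fixed,
the Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\section{Convergence of the Ginzburg--Landau approximation}\label{sec3}

By the theorems of Prokhorov and Skorokhod, along a subsequence there are
copies $(\overline\bu^\ve,\overline\bd^\ve,\overline W^\ve)$ of
$(\bu^\ve,\bd^\ve,W)$, defined on one complete probability space
$(\Omega',\F',\bP')$, that converge almost surely in $\mathcal X$ to some
$(\bu,\bd,W')$. We drop the bars. The path space in \eqref{class} is Polish and
embeds continuously in $C(\R_+;U\times H^{-1})$, so its Borel sets are Borel
there. Hence the copies satisfy $|\bd^\ve|\le1$ and
\eqref{class}--\eqref{moments}.

Fix $T$ and put $Q=\Omega'\times(0,T)$. By lower semicontinuity and Fatou's
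lemma, the norm of $(\bu,\bd)$ in
$L^\infty(0,T;\bH\times H^1)\cap L^2(0,T;\bJ\times H^1)$ has all moments. In
particular the paths of $(\bu,\bd)$ are weakly continuous in $\bH\times H^1$.
Vitali's theorem gives
\begin{equation}\label{weaknorm}
\E'\sup_{t\le T}\|(\bu^\ve-\bu,\bd^\ve-\bd)\|_{U\times H^{-1}}^2\to0 .
\end{equation}
For each $\kappa>0$, Ehrling's inequality
$\|v\|\le\kappa\|v\|_{H^1}+C_\kappa\|v\|_U$ holds on $\bJ$, and likewise on
$H^1$ with $H^{-1}$ in place of $U$. Therefore
\begin{equation}\label{strong}
\bu^\ve\to\bu\ \text{ in }L^2(Q\times D),\qquad
\E'\sup_{t\le T}\|\bd^\ve-\bd\|^2\to0 .
\end{equation}
By \eqref{moments}, after passing to one more subsequence (the same for all
$T$),
\begin{equation}\label{weak}
(\bu^\ve,\bd^\ve)\rightharpoonup(\bu,\bd)\ \text{ in }L^2(Q;H^1),\qquad
\tau^\ve\rightharpoonup\tau\ \text{ in }L^2(Q\times D)
\end{equation}
for some $\tau$. This contains the convergence asserted in Theorem \ref{main}.
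Since $\E'\sup_{t\le T}\|1-|\bd^\ve|^2\|^2\le C\ve^2$, we have $|\bd|=1$. In
case (D), \eqref{weak} also gives $\bd-\bd_0\in H^1_0$ almost everywhere on $Q$.

The main step is the convergence of the stress. It uses neither the evolution
equations nor the boundary conditions.

\begin{proposition}\label{stress}
Let $Q$ be a finite measure space, and let $\bd^\ve:Q\to H^2(D;\R^3)$ be
measurable with $|\bd^\ve|\le1$. Suppose that $E^\ve=\int_De_\ve(\bd^\ve)\,dx$
and $\|\tau^\ve\|$ are bounded in $L^2(Q)$, and that $\bd^\ve\to\bd$ in
$L^2(Q\times D)$ as $\ve\to0$. Then for every $\zeta\in C_c^\infty(D)$,
\[
\int_D\zeta\,\sigma_\ve(\bd^\ve)\,dx\to\int_D\zeta\,\sigma(\bd)\,dx
\qquad\text{in }L^1(Q).
\]
\end{proposition}

\begin{proof}
The hypotheses imply that $|\bd|=1$ and that $\bv^\ve=\bd^\ve-\bd$ is bounded
in $L^2(Q;H^1)$. Write $\sigma^\ve=\sigma_\ve(\bd^\ve)$ and
$\sigma=\sigma(\bd)$, and let $\iint$ denote integration over $Q\times D$. Fix
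$\eta\in C_c^\infty(D;[0,1])$ with $\eta=1$ on $\supp\zeta$, and fix
$\delta\in(0,1)$. Constants do not depend on $\ve$ or $\delta$.

\smallskip
\emph{Step 1: the Laplacian is bounded in $L^1$.} Put
$w^\ve=\ve^{-2}(1-|\bd^\ve|^2)\ge0$, so that
$w^\ve\bd^\ve=\tau^\ve-\Delta\bd^\ve$. Testing with $\eta\bd^\ve$ gives
\[
\iint\eta\,w^\ve|\bd^\ve|^2
=\iint\eta\,\tau^\ve\cdot\bd^\ve+\iint\nabla\bd^\ve:\nabla(\eta\bd^\ve)\le C .
\]
Since $w^\ve=w^\ve|\bd^\ve|^2+4F_\ve(\bd^\ve)$, it follows that
\begin{equation}\label{L1}
\iint\eta\,\big(w^\ve+|\Delta\bd^\ve|\big)\le C .
\end{equation}

\emph{Step 2: the stresses are close where the maps are close.} Let
\[
A^\ve=\{(q,x)\in Q\times\supp\zeta:\ |\bv^\ve(q,x)|\le\delta\},
\]
and let $\theta^\ve$ be obtained by truncating each component of $\bv^\ve$ at
$\pm\delta$. Then $\theta^\ve\to0$ in $L^2(Q\times D)$ and
$|\nabla\theta^\ve|\le|\nabla\bv^\ve|$, so $\nabla\theta^\ve\rightharpoonup0$
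in $L^2(Q\times D)$. By \eqref{L1},
\begin{align*}
\iint_{A^\ve}|\nabla\bv^\ve|^2
&\le\iint\eta\,\nabla\bv^\ve:\nabla\theta^\ve\\
&=-\iint\big(\eta\Delta\bd^\ve+\nabla\eta\cdot\nabla\bd^\ve\big)\cdot\theta^\ve
 -\iint\eta\,\nabla\bd:\nabla\theta^\ve\le C\delta+o(1).
\end{align*}
Also $F_\ve(\bd^\ve)=\frac14(|\bd|^2-|\bd^\ve|^2)w^\ve\le\frac12|\bv^\ve|w^\ve$,
so $\iint_{A^\ve}F_\ve(\bd^\ve)\le C\delta$. Since
\[
|\sigma^\ve-\sigma|\le C|\nabla\bv^\ve|\big(|\nabla\bd^\ve|+|\nabla\bd|\big)
+CF_\ve(\bd^\ve),
\]
the Cauchy--Schwarz inequality gives
\begin{equation}\label{good}
\limsup_{\ve\to0}\iint_{A^\ve}|\sigma^\ve-\sigma|\le C\sqrt\delta .
\end{equation}

\emph{Step 3: the flux across a line is bounded.} We treat the entries
$\sigma_{i1}$; for $\sigma_{i2}$, exchange the two coordinates. Let
$D\subset I\times\R$ with $I$ a bounded interval, and extend compactly
supported functions by zero. For $(q,s)\in Q\times I$ set
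\[
a^\ve(q,s)=\int_\R(\zeta\sigma^\ve_{i1})(q,s,y)\,dy,\qquad
a(q,s)=\int_\R(\zeta\sigma_{i1})(q,s,y)\,dy .
\]
It suffices to prove that $a^\ve\to a$ in $L^1(Q\times I)$. As
$\sigma^\ve(q)\in W^{1,1}(D)$, the divergence theorem and \eqref{div} give, for
a.e.\ $(q,s)$,
\[
|a^\ve(q,s)|=\Big|\int_{\{x_1<s\}}\sum_k\pa_k(\zeta\sigma^\ve_{ik})\,dx\Big|
\le C\big(E^\ve+(E^\ve)^{1/2}\|\tau^\ve\|\big).
\]
By H\"older's inequality, $a^\ve$ is bounded in $L^{4/3}(Q\times I)$.

\smallskip
\emph{Step 4: the maps are close on most lines.} For a.e.\ $(q,s)$, the
fundamental theorem of calculus gives
\[
\operatorname*{ess\,sup}_y|\eta\bv^\ve|^2(q,s,y)
\le g^\ve(q,s):=2\int_\R|\eta\bv^\ve|\,|\pa_2(\eta\bv^\ve)|(q,s,y)\,dy .
\]
Moreover $\|g^\ve\|_{L^1(Q\times I)}\le C\|\bv^\ve\|_{L^2(Q\times D)}\to0$. So
the measure of $B^\ve=\{g^\ve>\delta^2\}\subset Q\times I$ tends to zero. For
$(q,s)\notin B^\ve$, the part of the line $\{x_1=s\}$ inside $\supp\zeta$ lies
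in $A^\ve$, up to null sets. Hence, by Step 3,
\[
\int_{Q\times I}|a^\ve-a|
\le C\iint_{A^\ve}|\sigma^\ve-\sigma|+C|B^\ve|^{1/4}+\int_{B^\ve}|a| .
\]
The last two terms tend to zero, because $a\in L^1(Q\times I)$. Now use
\eqref{good} and let $\delta\to0$.
\end{proof}

By \eqref{moments} and \eqref{strong}, the proposition applies with
$Q=\Omega'\times(0,T)$. Taking $\zeta=\pa_j\varphi_i$, we obtain
\begin{equation}\label{stressconv}
\ip{\sigma_\ve(\bd^\ve)}{\nabla\varphi}\to\ip{\sigma(\bd)}{\nabla\varphi}
\quad\text{in }L^1(Q),\qquad\varphi\in\cV .
\end{equation}
Next we identify the limit of the tension fields.

\begin{lemma}\label{tau}
Almost everywhere on $Q$, $\tau=\Delta\bd+|\nabla\bd|^2\bd$ in the sense of
\eqref{tension}.
\end{lemma}

\begin{proof}
Since $|\bd^\ve|\le1$ and $\bd^\ve\to\bd$ in $L^2(Q\times D)$, the product of
$\bd^\ve$ with a weakly convergent sequence in $L^2(Q\times D)$ converges
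weakly to the product of the limits. For $\phi\in C_c^\infty((0,T)\times D)$,
\eqref{rho} gives
\[
2\gamma\int_0^T\ip{\bd^\ve\cdot\tau^\ve}{\phi}\,dt
=\int_0^T\ip{1-|\bd^\ve|^2}{\pa_t\phi+\bu^\ve\cdot\nabla\phi}\,dt .
\]
The right side is $O(\ve)$ in $L^1(\Omega')$. Thus $\bd\cdot\tau=0$.

Because $\f_\ve(\bd^\ve)\times\bd^\ve=0$, we have
$\ip{\tau^\ve\times\bd^\ve}{\chi}
=-\sum_k\ip{\pa_k\bd^\ve\times\bd^\ve}{\pa_k\chi}$ for $\chi\in Y$. We pass to
the weak limit. As $Y$ is separable, almost everywhere on $Q$
\[
\ip{\tau\times\bd}{\chi}=-\sum_k\ip{\pa_k\bd\times\bd}{\pa_k\chi}
\qquad\text{for all }\chi\in Y .
\]
Take $\chi=\psi\times\bd$ with $\psi\in Y\cap L^\infty$. The relations
$|\bd|=1$, $\bd\cdot\tau=0$ and $\bd\cdot\pa_k\bd=0$ give
\begin{align*}
(\tau\times\bd)\cdot\chi&=\tau\cdot\psi,\\
(\pa_k\bd\times\bd)\cdot\pa_k\chi
&=\pa_k\bd\cdot\pa_k\psi-|\pa_k\bd|^2\,\bd\cdot\psi .
\end{align*}
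This proves \eqref{tension}.
\end{proof}

It remains to treat the martingale terms. Give each of the processes
$(\bu^\ve,\bd^\ve,W^\ve)$ and $(\bu,\bd,W')$ the usual augmentation of its
natural filtration. The Wiener law of the noise, and the independence of its
increments after time $s$ from the whole triple up to time $s$, are properties
of the joint law that survive weak limits. So $W^\ve$ and $W'$ are Wiener
processes for these filtrations. The pairs $(\bu^\ve,\bd^\ve)$ and $(\bu,\bd)$
are adapted and weakly continuous in $\bH\times H^1$, hence progressively
measurable.

\begin{lemma}\label{mart}
The copies $(\bu^\ve,\bd^\ve,W^\ve)$ are weak martingale solutions of
\eqref{GL}. For every $t\le T$,
\[
\int_0^tG(\bu^\ve,\bd^\ve)\,dW^\ve\to\int_0^tG(\bu,\bd)\,dW'
\qquad\text{in }L^1(\Omega';\bH\times L^2).
\]
\end{lemma}

\begin{proof}
Let $\cG=L^2(0,T;\cL_2(K,\bH\times L^2))$ and $t_k=kT/N$, and let $P_N$ be the
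projection of $K$ onto the span of $e_1,\dots,e_N$. For $g\in\cG$ define the
delayed average
\[
\Pi_Ng=\sum_{k=1}^{N-1}\mathbf 1_{(t_k,t_{k+1}]}\,\frac NT
\int_{t_{k-1}}^{t_k}g(s)P_N\,ds .
\]
The operators $\Pi_N$ are contractions of $\cG$ and converge strongly to the
identity. Let $g\in L^2(\Omega';\cG)$ be progressively measurable, and let $W$
be a Wiener process for the same filtration. Then
$I_N(g,W)=\int_0^t\Pi_Ng\,dW$ is a finite sum. It is a continuous function of
$(g,W)\in\cG\times C([0,T];\R^{\mathbb N})$, and this function does not depend
on the probability space. By It\^o's isometry,
\begin{equation}\label{iso}
\E'\Big\|\int_0^tg\,dW-I_N(g,W)\Big\|^2\le\E'\|g-\Pi_Ng\|_\cG^2\to0
\qquad(N\to\infty).
\end{equation}
The same holds on the original space. Consequently, for fixed $\ve$, the joint
law of $(\bu^\ve,\bd^\ve)$ and its stochastic integral is the same for the copy
as for the original. So the copy satisfies the weak form of \eqref{GL}.

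The map $G$ is Lipschitz from $\bH\times L^2$ to $\cL_2(K,\bH\times L^2)$. By
\eqref{strong}, $g^\ve=G(\bu^\ve,\bd^\ve)$ converges to $g=G(\bu,\bd)$ in
$L^2(\Omega';\cG)$. For fixed $N$, it follows that
$I_N(g^\ve,W^\ve)\to I_N(g,W')$ in probability and that
$\E'\|g^\ve-\Pi_Ng^\ve\|_\cG^2\to\E'\|g-\Pi_Ng\|_\cG^2$. Apply \eqref{iso} to
both pairs, and let first $\ve\to0$ and then $N\to\infty$. This shows that the
stochastic integrals converge in probability. They are bounded in
$L^2(\Omega')$, so they converge in $L^1(\Omega')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t\le T$, $\varphi$ and $\psi$. Each term in the weak form of \eqref{GL}
converges weakly in $L^1(\Omega')$ to the corresponding term of \eqref{weaku}
or \eqref{weakd}. For the stress this is \eqref{stressconv}, for the stochastic
integrals it is Lemma \ref{mart}, and for the other terms it follows from
\eqref{weaknorm}--\eqref{weak} and the convergence of the data. Thus
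\eqref{weaku} and \eqref{weakd} hold almost surely. Both sides are continuous
in $t$ and, for the $C^1$ norm, in the test function. Hence one null set serves
for all $t$, $\varphi$ and $\psi$. Properties (1) and (2) of Definition
\ref{def} follow from Lemma \ref{tau} and the bounds at the beginning of this
section. The asserted convergence is \eqref{weak}.
\end{proof}

\appendix
\section{The approximate system for fixed $\ve$}\label{app}

For the Neumann condition, the solvability of \eqref{GL} is known from
\cite{BHR}. To cover both boundary conditions we use the following special case
of a theorem of Agresti--Veraar \cite[Theorem 3.3]{AV}. In their notation it is
the semilinear case with $\beta_j=3/4$ and $\rho_j=1$.

\begin{theorem}\label{AV}
Let $V\subset\cH\subset V^*$ be a Gelfand triple of separable Hilbert spaces,
and let $|\cdot|_*$ be the norm of the interpolation space $[\cH,V]_{1/2}$. Let
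$A:V\to V^*$ be bounded and linear, with $(Ax,x)\ge c\|x\|_V^2$ for some $c>0$.
Let $\Gamma:\cH\to\cL_2(K,\cH)$ be Lipschitz. Suppose that $\Phi:V\to V^*$
satisfies, for every $n$,
\[
\|\Phi(x)-\Phi(y)\|_{V^*}\le C_n(1+|x|_*+|y|_*)\,|x-y|_*
\quad\text{if }\|x\|_\cH,\|y\|_\cH\le n .
\]
Then for every initial value in $\cH$, the equation
$dx+Ax\,dt=\Phi(x)\,dt+\Gamma(x)\,dW$ has a unique maximal solution
$x\in C([0,T_*);\cH)\cap L^2_\loc([0,T_*);V)$. Almost surely on
$\{T_*<\infty\}$,
\[
\sup_{t<T_*}\|x\|_\cH^2+\int_0^{T_*}\|x\|_V^2\,dt=\infty .
\]
\end{theorem}

We take $\cH=\bH\times Y$, with the full $H^1$ inner product on $Y$, and
$V=\bJ\times Y_2$, so that $V^*=\bJ^*\times L^2$. For $x=(\bu,\bz)$ and
$\bd=\bz+\bb$, set $\Gamma(x)=G(\bu,\bd)$,
$Ax=(-\mu\Delta\bu,\gamma(\bz-\Delta\bz))$, and $\Phi=(\Phi_1,\Phi_2)$ with
\begin{align*}
\Phi_1(x)&=-\nabla\cdot(\bu\otimes\bu+\lambda\nabla\bd\odot\nabla\bd),\\
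\Phi_2(x)&=\gamma(\bz+\Delta\bb-\f_\ve(\bd))-\bu\cdot\nabla\bd
 +\tfrac12(\bd\times\h)\times\h .
\end{align*}
The abstract equation is then \eqref{GL} in It\^o form. The operator $A$ is
coercive, since $(Ax,x)=\mu\|\nabla\bu\|^2+\gamma\|\bz-\Delta\bz\|^2$. The map
$\Gamma$ is Lipschitz, since
$\|\bd\times\h\|_{H^1}\le C\|\h\|_{H^2}\|\bd\|_{H^1}$; in case (D), Assumption
\ref{ass} ensures that $\bd\times\h\in H^1_0$. In two dimensions
\[
[\cH,V]_{1/2}\subset H^{1/2}\times H^{3/2}\subset L^4\times W^{1,4},
\]
and $\bb\in H^2\subset W^{1,4}$. So the quadratic terms in $\Phi$ satisfy the
required bound by H\"older's inequality. The other terms are Lipschitz from
bounded subsets of $H^1\subset L^6$ into $L^2$. Theorem \ref{AV} therefore
provides the local solution used in Lemma \ref{energy}.

\begin{remark}\label{necessary}
In case (D), the condition $\bd_0^\ve\times\h=0$ on $\pa D$ is necessary for
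\eqref{GL} to have a weak martingale solution. Given such a solution, put
$\bz=\bd^\ve-\bd_0^\ve$ and $g=\bd^\ve\times\h$. Since
$\Delta\bd^\ve=\tau^\ve+\f_\ve(\bd^\ve)$, elliptic regularity gives
$\bz\in L^2(0,T;H^2\cap H^1_0)$. Hence $d\bz=a\,dt+g\,dW_2$ with
$a\in L^2(0,T;L^2)$ almost surely. Let $\pi_N$ be the projection onto the first
$N$ Dirichlet eigenfunctions of $\Delta$. By It\^o's formula,
\[
\int_0^T\|\nabla\pi_Ng\|^2dt=\|\nabla\pi_N\bz(T)\|^2
+2\int_0^T\ip{\Delta\pi_N\bz}{a\,dt+g\,dW_2}.
\]
The right side is bounded in probability uniformly in $N$, because
$\|\nabla\pi_N\bz\|\le\|\nabla\bz\|$ and $\|\Delta\pi_N\bz\|\le\|\Delta\bz\|$.
The left side increases with $N$, so it has a finite limit almost surely. Thus
$g(t)\in H^1_0$ for a.e.\ $t$. But the trace of $g(t)$ is that of
$\bd_0^\ve\times\h$, which must therefore vanish.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti and M. Veraar, \emph{The critical variational setting
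for stochastic evolution equations}, Probab. Theory Related Fields \textbf{188}
(2024); arXiv:2206.00230.

\bibitem{B} A. Bensoussan, \emph{Stochastic Navier--Stokes equations}, Acta
Appl. Math. \textbf{38} (1995), 267--304.

\bibitem{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of
the gradients of solutions to elliptic and parabolic equations}, Nonlinear
Anal. \textbf{19} (1992), 581--597.

\bibitem{BHP} A. de Bouard, A. Hocquet, and A. Prohl, \emph{Existence,
uniqueness and regularity for the stochastic Ericksen--Leslie equation},
arXiv:1902.05921.

\bibitem{BDR} Z. Brze\'zniak, G. Deugou\'e, and P. A. Razafimandimby, \emph{On
strong solution to the 2D stochastic Ericksen--Leslie system: a
Ginzburg--Landau approximation approach}, arXiv:2011.00100.

\bibitem{BHR} Z. Brze\'zniak, E. Hausenblas, and P. A. Razafimandimby,
\emph{Some results on the penalised nematic liquid crystals driven by
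multiplicative noise: weak solution and maximum principle}, Stoch. Partial
Differ. Equ. Anal. Comput. \textbf{7} (2019), 417--475.

\bibitem{C} Y. Chen, \emph{The weak solutions to the evolution problems of
harmonic maps}, Math. Z. \textbf{201} (1989), 69--74.

\bibitem{CS} Y. Chen and M. Struwe, \emph{Existence and partial regularity
results for the heat flow for harmonic maps}, Math. Z. \textbf{201} (1989),
83--103.

\bibitem{DGT} A. Debussche, N. Glatt-Holtz, and R. Temam, \emph{Local
martingale and pathwise solutions for an abstract fluids model}, Phys. D
\textbf{240} (2011), 1123--1144.

\bibitem{DM} R. J. DiPerna and A. Majda, \emph{Reduced Hausdorff dimension and
concentration-cancellation for two-dimensional incompressible flow}, J. Amer.
Math. Soc. \textbf{1} (1988), 59--95.

\bibitem{DHW} H. Du, T. Huang, and C. Wang, \emph{Weak compactness of
simplified nematic liquid flows in 2D}, arXiv:2006.04210.

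\bibitem{DLS} H. Du, F.-N. Lee, and G. Simonett, \emph{Global existence of weak
solutions to a nematic electrolyte model in 2D}, arXiv:2609.36483.

\bibitem{DW} H. Du and C. Wang, \emph{Global weak solutions to the stochastic
Ericksen--Leslie system in dimension two}, Discrete Contin. Dyn. Syst.
\textbf{42} (2022). We refer to the version arXiv:2011.09355.

\bibitem{E} L. C. Evans, \emph{Weak convergence methods for nonlinear partial
differential equations}, CBMS Regional Conf. Ser. in Math., vol. 74, Amer.
Math. Soc., 1990.

\bibitem{FG} F. Flandoli and D. Gatarek, \emph{Martingale and stationary
solutions for stochastic Navier--Stokes equations}, Probab. Theory Related
Fields \textbf{102} (1995), 367--391.

\bibitem{Hong} M.-C. Hong, \emph{Global existence of solutions of the
simplified Ericksen--Leslie system in dimension two}, Calc. Var. Partial
Differential Equations \textbf{40} (2011), 15--36.

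\bibitem{K} J. Kortum, \emph{Concentration-cancellation in the
Ericksen--Leslie model}, Calc. Var. Partial Differential Equations \textbf{59}
(2020); arXiv:1912.10429.

\bibitem{LLW} F.-H. Lin, J. Lin, and C. Wang, \emph{Liquid crystal flows in two
dimensions}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 297--336.

\bibitem{LL} F.-H. Lin and C. Liu, \emph{Nonparabolic dissipative systems
modeling the flow of liquid crystals}, Comm. Pure Appl. Math. \textbf{48}
(1995), 501--537.

\bibitem{LR} W. Liu and M. R\"ockner, \emph{Stochastic partial differential
equations: an introduction}, Universitext, Springer, 2015.

\end{thebibliography}
\end{document}
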